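\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\title{A multifluid model with several velocities -- creation of oscillations and a sharp criterion for compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes system for a mixture of compressible fluids, each with its own velocity and power-law pressure, coupled through full viscosity matrices. We prove that finite energy weak solutions are weakly sequentially stable, for forces in the energy class, if and only if one explicit algebraic inequality holds.

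The inequality fails for any two gases with different adiabatic exponents and a nonzero cross viscosity. It can also fail for three identical gases. Oscillations of the densities are then created from initial data that converge uniformly to a constant state, so the compactness theorem of Lions and Feireisl does not extend to general mixtures. When the inequality holds and the exponents agree, we also construct global weak solutions with irreversible chemical reactions and vacuum.
\end{abstract}

\noindent\textbf{keywords:} multi-velocity mixture, viscosity matrix, weak sequential stability, density oscillations, irreversible chemical reaction

\section{Description of the multi-velocity system}

The main difficulty in the theory of weak solutions for compressible mixtures is the compactness of the partial densities. Mucha, Ne\v{c}asov\'a and Szlenk \cite{MNS} studied it for reacting components with pressures $p_i=\vr_i^{\gamma_i}/m_i$, a common Stokes velocity and the diffusion fluxes $\nabla p_i-\frac{\vr_i}{\vr}\nabla p$, where $\vr$ and $p$ are the total density and pressure. They obtained compactness under the assumption that no density approaches zero. These fluxes come formally from separate momentum balances with friction coefficients $\vr_i\vr_j/\vr$, after relative accelerations and partial viscous stresses are discarded. Here we keep all these terms, as in the mixture theory of Rajagopal and Tao \cite{RT}, and determine when compactness holds.

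Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, $T>0$ and $Q=(0,T)\times\Omega$. For $i=1,\dots,N$ we consider
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\vr_i+\ddiv(\vr_iu_i)&=\omega_i(\vec\vr\,),\\
\partial_t(\vr_iu_i)+\ddiv(\vr_iu_i\otimes u_i)+\nabla p_i(\vr_i)-\ddiv\mathbb S_i(u)&=J_i+g_i
\end{aligned}
\end{equation}
in $Q$, with $u_i=0$ on $\partial\Omega$. The pressures and stresses are
\[
p_i(\vr_i)=\frac{\vr_i^{\gamma_i}}{m_i},\quad m_i>0,\quad\gamma_i>\frac32,\qquad
\mathbb S_i(u)=\sum_{j=1}^N\big(2\mu_{ij}\mathbb Du_j+\lambda_{ij}\ddiv u_j\,\mathbb I\big).
\]
The constant matrices $\mu$ and $\nu=2\mu+\lambda$ are symmetric and positive definite, and we put $B=\nu^{-1}$. The form
\begin{equation}\label{form}
\mathfrak a(u,v)=\sum_i\int_\Omega\mathbb S_i(u):\nabla v_i
=\sum_{i,j}\int_\Omega\big(\mu_{ij}\curl u_j\cdot\curl v_i+\nu_{ij}\ddiv u_j\ddiv v_i\big)
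\end{equation}
is then coercive on $H^1_0$. The exchange of mass and momentum is given by
\[
\omega_i=\sum_j(r_{ij}-r_{ji}),\qquad J_i=\sum_j\big(f_{ij}(u_j-u_i)+r_{ij}u_j-r_{ji}u_i\big).
\]
The friction coefficients $f_{ij}=f_{ji}\ge0$ are continuous functions of $\vec\vr\in[0,\infty)^N$. The rate $r_{ij}\ge0$ at which component $j$ turns into component $i$ is a globally Lipschitz function of $\vec\vr$. We assume
\begin{equation}\label{rates}
f_{ij}+r_{ij}^2\le L\Big(1+\sum_kp_k\Big),\qquad r_{ij}\le L\vr_j,\qquad \vr_k|\partial_kr_{ij}|^2\le Lr_{ij}\quad\text{a.e.}
\end{equation}
\emph{Whenever reactions are present, we also assume $\gamma_1=\dots=\gamma_N$.} An example is the irreversible reaction $A_1+A_2\to A_3$ with $r_{3j}=\alpha_j\vr_1\vr_2\min\{1,M/\vr\}^2$ for $j=1,2$. This is the law of \cite{MNS}, saturated above an arbitrary total density $M$.

The data are
\begin{equation}\label{data}
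0\le\vr_{0,i}\in L^{\gamma_i}(\Omega),\qquad \sqrt{\vr_{0,i}}\,u_{0,i}\in L^2(\Omega),\qquad g_i\in L^2(0,T;H^{-1}).
\end{equation}
For $a\in L^\infty(Q)$ and $h\in L^1(Q)$, we say that $D_ia=h$ with initial value $a_0$ if
\[
\int_Q\Big(a\big(\partial_t\varphi+\ddiv(\varphi u_i)\big)+h\varphi\Big)+\int_\Omega a_0\varphi(0)=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^3).
\]
Put $P_i=p_i/(\gamma_i-1)$ and $E=\sum_i\int_\Omega(\frac12\vr_i|u_i|^2+P_i(\vr_i))$. A \emph{finite energy weak solution} has $\vr_i\ge0$, $u_i\in L^2(0,T;H^1_0)$, $E\in L^\infty(0,T)$, and the following properties.
\begin{itemize}
\item[(W1)] The equations \eqref{sys}, with their initial conditions, hold in distributions on $[0,T)\times\Omega$.
\item[(W2)] $D_ib(\vr_i)=b'(\vr_i)(\omega_i-\vr_i\ddiv u_i)$ with initial value $b(\vr_{0,i})$, for every $b\in C^1([0,\infty))$ whose derivative has compact support.
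\item[(W3)] For a.e.\ $t$, with $E_0$ the energy of the data,
\[
E(t)+\int_0^t\Big(\mathfrak a(u,u)+\frac12\sum_{i,j}\int_\Omega(f_{ij}+r_{ij})|u_i-u_j|^2\Big)\le E_0+\int_0^t\Big((g,u)+\sum_i\int_\Omega P_i'(\vr_i)\omega_i\Big).
\]
\end{itemize}

\subsection{Main results}

Consider a sequence of finite energy weak solutions whose data converge strongly in the spaces \eqref{data}. We call the system \emph{weakly sequentially stable} if every such sequence has a subsequence with $\vr_i^n\to\vr_i$ in $L^1(Q)$ and $u_i^n\rightharpoonup u_i$ in $L^2(0,T;H_0^1)$, and the limit is a finite energy weak solution for the limit data. For $N=1$ this property is the core of the theory of Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Set
\[
\psi_i(z)=|z|^{1/\gamma_i}\sgn z .
\]

\begin{tw}\label{main}
Let all $r_{ij}=0$. The system \eqref{sys} is weakly sequentially stable if and only if there are $c_1,\dots,c_N>0$ such that
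\begin{equation}\label{C}
\sum_{i=1}^Nc_i\,\psi_i(z_i)\,(Bz)_i\ge0\qquad\text{for all }z\in\R^N.\tag{C}
\end{equation}
\end{tw}

The necessity follows from a stronger statement. It shows that the loss of compactness is not caused by a lack of integrability.

\begin{tw}\label{osc}
Let all $r_{ij}=0$, and suppose that \eqref{C} fails for every choice of positive weights. Then there are finite energy weak solutions $(\vec\vr\,^n,u^n)$, each with bounded positive densities and Lipschitz velocities, such that for every $p\in[2,\infty)$:
\begin{itemize}
\item $u^n_{0,i}=0$, $\vr^n_{0,i}\to1$ uniformly, and $g^n\to g$ strongly in $L^p(0,T;W^{-1,p})$;
\item $\vec\vr\,^n$ converges weakly in $L^p(Q)$, and $u^n$ converges weakly in $L^p(0,T;W_0^{1,p})$;
\item no subsequence of $\vec\vr\,^n$ converges in $L^1(Q)$, and the weak limit does not solve \eqref{sys} with the force $g$.
\end{itemize}
\end{tw}

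The criterion is easy to test in the cases of most interest.

\begin{cor}\label{cor}
Let all $r_{ij}=0$.
\begin{itemize}
\item[(a)] If $\nu_{ij}\ne0$ for some pair with $\gamma_i\neq\gamma_j$, stability fails.
\item[(b)] If all exponents agree and $B_{ii}e_i\ge\sum_{j\ne i}|B_{ij}|e_j$ for all $i$ and some numbers $e_j>0$, stability holds. A binary mixture is stable if and only if $\nu_{12}=0$ or $\gamma_1=\gamma_2$.
\item[(c)] For three gases with the same pressure law and $\nu_{ij}=\delta_{ij}-\frac{\kappa}{1+3\kappa}$, stability fails when $\kappa$ is large.
\end{itemize}
\end{cor}

On the stable side the method allows chemical reactions, and it needs no lower bound on any density.

\begin{tw}\label{react}
Let $\gamma_1=\dots=\gamma_N$, and assume \eqref{rates} and \eqref{C}. Then \eqref{sys} is weakly sequentially stable and has a finite energy weak solution for all data \eqref{data}.
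\end{tw}

\begin{rem}
The forces in Theorem \ref{osc} are rough. The theorem excludes any compactness argument that tolerates forces converging in $L^2(0,T;H^{-1})$, as the single-fluid argument does. When \eqref{C} fails, we do not decide stability for $g=0$, and we do not claim that weak solutions fail to exist.
\end{rem}

Let us explain where \eqref{C} comes from. A rapid oscillation of $\vr_i$ with small relative amplitude $s_i$ produces the pressure oscillation $z_i=\vr_ip_i'(\vr_i)s_i$. Formally $(\partial_t+u_i\cdot\nabla)s_i=-(Bz)_i$, and hence
\[
\frac{\dd}{\dd t}\int\vr_i|s_i|^{1+1/\gamma_i}=-C_i\int\psi_i(z_i)(Bz)_i,\qquad C_i>0 .
\]
The power $1+1/\gamma_i$ is the only one for which the density drops out of the right-hand side. If \eqref{C} holds, a combination of these integrals decreases. If it fails, the fluids can be moved through each other so that all the integrals in some group of components increase.

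The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} contains the a priori estimates and an effective flux identity for every pair of components.
\item In Section \ref{s3} we find a nonlinear version of the integral above and prove that \eqref{C} is sufficient.
\item In Section \ref{s4} we prove Theorem \ref{osc} and Corollary \ref{cor}.
\item Section \ref{s5} treats the reactions and the construction of solutions.
\end{itemize}

\subsection{Bibliographical remarks}

For mixtures with one momentum equation, weak solutions were constructed in \cite{DDGG,Dr} for diffusing components and in \cite{NP,VWY} for non-diffusing ones. For a single fluid on the torus, the range $\gamma>3/2$ has recently been extended to $\gamma>4/3$ in \cite{HPZ}. The obstruction found here is of a different kind, since it persists for arbitrarily large exponents.

Stokes-type models with several velocities were analyzed by Frehse, Goj and M\'alek \cite{FGM} and by Frehse and Weigant \cite{FW}. For the full equations we refer to the survey of Mamontov and Prokudin \cite{MP1}. It points out that the available global results need a triangular matrix $\nu$, whereas physics asks for a symmetric one. General matrices are treated in \cite{MP2} for a modified system, in which one average velocity transports all components. The true material derivatives are kept in \cite{MP3}, in one dimension and for a triangular matrix. Theorem \ref{main} shows that a structural restriction is unavoidable for compactness, and identifies it.

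Several of our tools have a history. The effective viscous flux and the control of oscillations by dissipation go back to \cite{Li,FNP}; see \cite{PS} for a formulation with Young measures. For $\gamma=1$, our defect functional reduces to the $\vr\log\vr$ defect of Lions. Oscillations that are already present in the data were described by Serre \cite{Se} and Hillairet \cite{Hi}. The norm in Lemma \ref{nonlin} is modelled on that of Duchon and Robert \cite{DR}. The alternative between diagonal weights and a destabilizing time-dependent perturbation has an analogue in control theory \cite{Sh}. In Section \ref{s5} we use a bound on the divergence as in \cite{FLM}, a comparison of energies as in \cite{FLM,BB}, and the time regularization of Landes \cite{La}.

\section{A priori estimates}\label{s2}

\begin{lem}\label{apriori}
There is $s>1$ such that, for finite energy weak solutions with bounded data, the norms
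\[
\|E\|_{L^\infty(0,T)},\quad\|u\|_{L^2(0,T;H^1_0)},\quad\|\omega_i\|_{L^\infty(0,T;L^2)},\quad\|J_i\|_{L^1(Q)},\quad\|p_i(\vr_i)\|_{L^s(Q)}
\]
are uniformly bounded.
\end{lem}

\begin{proof}
We have $\sum_iP_i'\omega_i\le C\sum_ip_i$. The first four bounds follow from (W3), Gronwall's lemma and \eqref{rates}.

Let $\mathcal B$ be the Bogovskii right inverse of the divergence, applied to a function after its mean is subtracted. For $1<p<\infty$ it is bounded from $L^p$ to $W_0^{1,p}$, and $\|\mathcal B\ddiv F\|_{L^p}\le C\|F\|_{L^p}$ if $F$ has zero normal trace. It maps $C_c^\infty$ functions of mean zero to $C_c^\infty$ fields; see \cite[Section 3.3]{NS}.

By truncation, (W2) extends to $b(z)=(1+z)^\theta$ for small $\theta>0$. Given $p<\infty$ and $r<6$, it follows for $\theta$ small enough that $\mathcal Bb(\vr_i)$ is bounded in $L^\infty(0,T;W^{1,p})$ and its time derivative is bounded in $L^2(0,T;L^r)$. Since $\gamma_i>3/2$, we can choose $p>3$ and $r$ so that $\vr_iu_i$ is bounded in $L^2(0,T;L^{r'})$ and $\vr_i|u_i|^2$ in $L^1(0,T;L^{p'})$. Test the $i$-th momentum equation with $\mathcal Bb(\vr_i)$, mollified and cut off in time. Every term other than $\int_Qp_ib(\vr_i)$ is bounded, so this term is bounded too.
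\end{proof}

With Section \ref{s5} in mind, we allow small errors. A sequence $(\vec\vr\,^n,u^n)$ with convergent data is called \emph{admissible} if it satisfies the continuity equations, (W2), (W3) and the bounds of Lemma \ref{apriori}, and if the momentum equations hold up to errors $\mathcal E^n$ with
\begin{equation}\label{err}
|(\mathcal E^n,\varphi)|\le\epsilon_n\big(\|\varphi\|_\infty+\|\ddiv\varphi\|_\infty\big)\quad\text{for }\varphi\in C_c^\infty([0,T)\times\Omega),\qquad\epsilon_n\to0 .
\end{equation}

Fix such a sequence. We pass to subsequences freely and denote the weak limit by $(\vec\vr,u)$. The functions $\vr_i^n$, $b(\vr_i^n)$ and $\vr_i^nu_i^n$ are bounded in $L^\infty(0,T;L^r)$ for some $r>6/5$, and in $BV(0,T;H^{-3})$. By the Aubin--Lions--Simon lemma \cite{Si} they converge in $L^2(0,T;H^{-1})$. Their products with $u_i^n$ therefore converge weakly to the products of the limits. In particular, as $\vr_i^n|u_i^n|^2$ is bounded in $L^s(Q)$ for some $s>1$,
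\begin{equation}\label{kin}
\int_Q\vr_i^n|u_i^n-w|^2\to\int_Q\vr_i|u_i-w|^2\le C\|u_i-w\|_{L^2(0,T;H^1)}^2\qquad\text{for }w\in C_c^\infty(Q).
\end{equation}

Let $\av{\cdot}$ denote the expectation with respect to the Young measure of $(\vr_i^n,\ddiv u_i^n)_{i\le N}$ at a point $(t,x)$. We write $(Z_i,d_i)$ for the corresponding random variables, so that $\av{Z_i}=\vr_i$ and $\av{d_i}=\ddiv u_i$. Inside expectations and covariances, $p_j$ and $\omega_j$ are evaluated at $Z$. Note that
\[
W:=1+\av{|d|^2+|\omega|^2}\in L^1(Q).
\]

\begin{lem}\label{flux}
At almost every point, $\var p_i\le CW$ for all $i$, and
\begin{equation}\label{cov}
\cov(b(Z_i),d_i)=\sum_jB_{ij}\cov(b(Z_i),p_j)
\end{equation}
for every Borel function $b$ with $\av{b(Z_i)^2}<\infty$.
\end{lem}

\begin{proof}
Fix $i$ and $j$, not necessarily equal. Take $b\in C_c^1([0,\infty))$ and $\varphi,\varphi_1\in C_c^\infty(Q)$ with $\varphi_1=1$ on the support of $\varphi$. Put
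\[
\beta^n=\varphi\,\big(b(\vr_i^n)-\av{b(Z_i)}\big),\qquad\Psi^n=\varphi_1\nabla\Delta^{-1}\beta^n,
\]
where $\Delta^{-1}$ acts on $\R^3$. The field $\Psi^n$ is bounded in $L^\infty(0,T;W^{1,p})$ for all finite $p$. By (W2) and its weak limit, $\partial_t\Psi^n$ is bounded in $L^2(0,T;L^6)$. The same bounds hold with $\nabla\varphi_1$ in place of $\varphi_1$. Since $\beta^n\rightharpoonup0$, the functions $\Psi^n$, $\curl\Psi^n$ and $\ddiv\Psi^n-\beta^n$ tend to zero uniformly.

Test the $j$-th momentum equation with $\Psi^n$. The contributions of $J_j^n$, $g_j^n$ and $\mathcal E^n$ tend to zero. The inertial term is $\int_Q\vr_j^nu_j^n\cdot Y^n$, where $Y^n=(\partial_t+u_j^n\cdot\nabla)\Psi^n$. This field is bounded in $L^2(0,T;L^r)$ for every $r<6$, so $\sqrt{\vr_j^n}\,Y^n$ is bounded in $L^2(Q)$. For $w\in C_c^\infty(Q)$, the $j$-th continuity equation gives
\[
\int_Q\vr_j^nw\cdot Y^n=-\int_Q\Psi^n\cdot\big(\vr_j^n(\partial_t+u_j^n\cdot\nabla)w+\omega_j^nw\big)\to0 .
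\]
By \eqref{kin}, the remainder $\int_Q\vr_j^n(u_j^n-w)\cdot Y^n$ is small in the limit if $w$ is close to $u_j$. Thus the inertial term tends to zero. Using \eqref{form} for the viscous term, we obtain
\begin{equation}\label{cov0}
\cov\big(b(Z_i),\,p_j-(\nu d)_j\big)=0\quad\text{a.e. in }Q.
\end{equation}
A countable dense family of functions $b$ shows that, outside one null set, \eqref{cov0} holds for all bounded Borel $b$.

Take $j=i$, and let $b$ be the truncation of $p_i-\av{p_i}$ at the levels $\pm k$. Then $\av{b^2}\le\cov(b,p_i)\le C\av{b^2}^{1/2}W^{1/2}$. Letting $k\to\infty$ bounds the variance. Now \eqref{cov0} extends to square integrable $b$. Multiplying it by $B_{ij}$ and summing over $j$ gives \eqref{cov}.
\end{proof}

\section{Compactness of the densities}\label{s3}

We continue with an admissible sequence. We fix a component and omit its index until the last paragraphs of the section.

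We use the chain rule of DiPerna and Lions \cite{DL}: if $u\in L^2(0,T;H_0^1)$ and $Da_l=h_l$ for finitely many bounded $a_l$, then $DG(a)=\sum_l\partial_lG(a)h_l$ for $G\in C^1$, with initial value $G(a_0)$. Take $G(a)=-\frac1k\log\sum_le^{-ka_l}$ and let $k\to\infty$. This shows that
\begin{equation}\label{min}
D\min_la_l\ \text{ is the arithmetic mean of the $h_l$ over the minimizing indices.}
\end{equation}

Let $q=1+1/\gamma$, so that $q'=\gamma+1$. For $\xi>0$ define
\[
\Gamma(\xi)=\psi(\xi^\gamma-1),\qquad\phi(\xi)=\xi\int_1^\xi\frac{\Gamma(s)}{s^2}\,\dd s .
\]
Then
\begin{equation}\label{phi}
\xi\phi'-\phi=\Gamma,\qquad\phi''=\xi^{\gamma-2}|\xi^\gamma-1|^{q-2},\qquad\phi(1)=\phi'(1)=0 .
\end{equation}
So $\phi$ extends to a strictly convex function in $C^1([0,\infty))$, with $\phi(0)=1$ and $\phi'(0)<0$. It is comparable to $|\xi-1|^q$ near $1$ and to $\xi\log\xi$ at infinity. Consequently
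\begin{equation}\label{phib}
\phi\le C|\xi^\gamma-1|,\qquad|\phi'|\le C(1+\log_+\xi),\qquad|\Gamma|\le C\big(\phi+\xi^{1/q}\phi^{1/q'}\big).
\end{equation}

Our measure of oscillations is
\[
F=\inf_{R>0}F_R,\qquad F_R=\av{R\,\phi(Z/R)} .
\]
By \eqref{phi}, $\partial_RF_R=-\av{\Gamma(Z/R)}$. If $\vr>0$, this derivative is strictly increasing and has a unique zero $R_*$. As $\Gamma(\xi)\ge\xi-2$, we get
\begin{equation}\label{center}
\av{\psi(Z^\gamma-R_*^\gamma)}=0,\qquad\av{Z/R_*}\le2 .
\end{equation}
If $\vr=0$, then $F_R=R$, and we put $R_*=0$. In both cases $F=0$ exactly when $Z$ is almost surely constant. The first identity in \eqref{center} is the reason for minimizing over $R$: it lets us apply \eqref{C} without losing a constant.

Define
\[
H_R=-\av{\psi(Z^\gamma-R^\gamma)\,d}+\av{\phi'(Z/R)\,\omega}.
\]

\begin{prop}\label{defect}
The function $H_{R_*}$ is integrable on $\{\vr>0\}$, and for a.e.\ $t$
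\[
\int_\Omega F(t)\le\int_0^t\int_{\{\vr>0\}}H_{R_*}.
\]
\end{prop}

\begin{proof}
Let $\chi$ be smooth and concave, with $\chi(z)=z$ on $[0,1]$, $\chi'>0$ on $[0,2)$ and $\chi'=0$ on $[2,\infty)$. Put $\chi_M=M\chi(\cdot/M)$.

\smallskip\noindent\textbf{Step I.} We show that for fixed $R$ and $M$
\begin{equation}\label{FR}
D\chi_M(F_R)=\chi_M'(F_R)\,(H_R-F_R\ddiv u),
\end{equation}
with initial value $\chi_M(R\phi(\vr_0/R))$. Let $b_k(Z)=\chi_k(R\phi(Z/R))$. The weak limit of (W2) and the chain rule give
\[
D\chi_M(\av{b_k})=\chi_M'(\av{b_k})\Big(\av{(b_k-Zb_k')\,d+b_k'\omega}-\av{b_k}\ddiv u\Big).
\]
The right-hand side vanishes unless $\av{b_k}\le2M$. In that case, for $k>4M$, Chebyshev's inequality gives $Z\le C_{M,R}$ with probability at least $1/2$. Together with $\var p\le CW$, this yields $\av{Z^{2\gamma}}\le C_{M,R}W$. Since $b_k+Z|b_k'|+|b_k'|\le C_R(1+Z^\gamma)$, the right-hand side is dominated by $C_{M,R}W$. Letting $k\to\infty$ and using \eqref{phi}, we obtain \eqref{FR}.

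\smallskip\noindent\textbf{Step II.} We take the minimum over $R$. Apply \eqref{min} to \eqref{FR} on the grid $\{e^{l/k}:|l|\le k^2\}$. The resulting source vanishes where the minimum of $F_R$ is at least $2M$. Elsewhere it is an average over the grid minimizers $R_k$ of $F_R$. By convexity, $R_k\to R_*$ and $R_k\ge\min\{1,R_*/e\}$.

We bound $H_{R_k}$ on $\{F_{R_k}<2M\}$, uniformly in $k$. The function $\psi$ is H\"older continuous with exponent $1/\gamma$, so Lemma \ref{flux} gives, for every $R$,
\begin{equation}\label{covb}
|\cov(\psi(Z^\gamma-R^\gamma),d)|\le CW .
\end{equation}
By \eqref{phib} and H\"older's inequality,
\[
\av{|\psi(Z^\gamma-R_k^\gamma)|}\le C\big(F_{R_k}+\vr^{1/q}F_{R_k}^{1/q'}\big)\le C_M(1+\vr^{1/q}).
\]
The last function is in $L^2(Q)$, because $2/q\le\gamma$. Finally, \eqref{phib} and \eqref{center} give
\[
\av{|\phi'(Z/R_k)\omega|}\le C\av{1+Z/R_k}+W\le C(W+\vr).
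\]
Dominated convergence now yields
\begin{equation}\label{DF}
D\chi_M(F)=\chi_M'(F)\,(H-F\ddiv u)
\end{equation}
with initial value zero. Here $H=H_{R_*}$ on $\{\vr>0\}$. On $\{\vr=0\}$ we have $H=\phi'(0)\av\omega\le0$, since $\omega_i\ge0$ when $Z_i=0$. By \eqref{center} and \eqref{covb}, $|H|\le CW$.

\smallskip\noindent\textbf{Step III.} Choose $R^\gamma=1+\av{Z^\gamma}$. Then \eqref{phib} gives $F\le F_R\le C\av{|Z^\gamma-R^\gamma|}\le CW^{1/2}$, so $F\in L^2(Q)$. Integration of \eqref{DF} gives
\[
\int_\Omega\chi_M(F(t))=\int_0^t\int_\Omega\Big(\chi_M'(F)H+\big(\chi_M(F)-F\chi_M'(F)\big)\ddiv u\Big).
\]
The coefficient of $\ddiv u$ is bounded by $F\mathbf 1_{\{F>M\}}$. It remains to let $M\to\infty$.
\end{proof}

We now restore the indices and write $R_i$ for $R_*$. Put $z_j=p_j(Z_j)-p_j(R_j)$, which is zero where $\vr_j=0$. By \eqref{center} and \eqref{cov},
\[
\av{\psi_i(Z_i^{\gamma_i}-R_i^{\gamma_i})\,d_i}=m_i^{1/\gamma_i}\av{\psi_i(z_i)(Bz)_i}.
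\]
Assume \eqref{C}, and set $\tilde c_i=c_im_i^{-1/\gamma_i}$. Proposition \ref{defect} implies
\begin{equation}\label{key}
\mathcal F(t):=\sum_i\tilde c_i\int_\Omega F_i(t)\le\sum_i\tilde c_i\int_0^t\int_{\{\vr_i>0\}}\av{\phi_i'(Z_i/R_i)\,\omega_i}.
\end{equation}
Without reactions the right-hand side is zero, so $\mathcal F=0$.

Whenever $\mathcal F=0$, the densities converge in measure. By Lemma \ref{apriori} and \eqref{rates}, $p_i$ and $P_i'\omega_i$ then converge in $L^1(Q)$, while $\sqrt{f_{ij}}$, $\sqrt{r_{ij}}$ and $r_{ij}$ converge in $L^2(Q)$. Also $\sqrt{f_{ij}^n}(u_i^n-u_j^n)\rightharpoonup\sqrt{f_{ij}}(u_i-u_j)$ in $L^2(Q)$, and likewise for $r_{ij}$. We can therefore pass to the limit in (W1) and (W2), and by lower semicontinuity in (W3). This proves the sufficiency in Theorem \ref{main}.

\section{Creation of oscillations. End of the proof of Theorem \ref{main}}\label{s4}

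In this section $r_{ij}=0$ and \eqref{C} fails. The fluids will move in the direction $x_1$ and oscillate in the direction $x_3$. Let $y\in\R/2\pi\mathbb Z$ be the fast variable, and let a bar denote the average in $y$. We first solve the two-scale system
\begin{equation}\label{two}
\partial_t\vr_i+\partial_{x_1}(\vr_iU_i)+\partial_y(\vr_iv_i)=0,\qquad
\sum_j\nu_{ij}\partial_yv_j=p_i(\vr_i)-\overline{p_i(\vr_i)},\qquad\bar v_i=0 .
\end{equation}
The velocities $U_i(t,x_1)$ are at our disposal. We prescribe their flows $X_i(t,\cdot)$, which will be increasing piecewise affine homeomorphisms of $\R$. Thus $U_i(t,X_i)=\partial_tX_i$ and $\bar\vr_i(t,X_i)=1/\partial_\xi X_i$, where $\xi$ is the particle label. Intervals are taken half-open, and piecewise constant functions right-continuous.

Write $\vr_i=\bar\vr_i(1+\sigma_i)$, and regard $\sigma_i$ as a function of $(t,\xi,y)$. Then \eqref{two} becomes $\partial_t\sigma_i=-\partial_y((1+\sigma_i)v_i)$. With $a_i(z)=zp_i'(z)$, its linearization is
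\begin{equation}\label{lin}
\dot s=\mathcal G(t)s,\qquad(\mathcal Gs)_i=-\sum_jB_{ij}\big(a_j(\bar\vr_j)\;s_j\circ X_j^{-1}\big)\circ X_i .
\end{equation}
We solve \eqref{lin} by Picard iteration in the space of bounded Borel functions of $\xi$. Time integrals are taken pointwise, and $\|\cdot\|$ is the supremum norm. The aim is a nonzero solution that vanishes at $t=0$.

\subsection{An ideal amplifier}

Consider finitely many disjoint \emph{marked intervals}, each assigned to a component. A \emph{signal} is a bounded Borel function on their union, and $[s]_I$ is its mean over $I$. We allow two operations. Each leaves the signal unchanged outside the intervals involved.

\smallskip\noindent\emph{Contact.} Choose a set $\mathcal J$ of components, a number $V>0$, and for each $i\in\mathcal J$ a subinterval $I_i$ of a marked interval of component $i$. Identify each $I_i$ with $[0,V)$ by an increasing affine map. For a chosen time solve
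\[
\dot s_i=-\sum_{j\in\mathcal J}B_{ij}\,a_j(|I_j|/V)\,s_j,\qquad i\in\mathcal J .
\]
If $\mathcal J$ has one element, this multiplies the signal on $I_i$ by any prescribed factor in $(0,1]$. We call that case \emph{damping}.

\smallskip\noindent\emph{Sweep.} Choose marked intervals $I_i,I_j$ of two different components. For a chosen time solve
\[
\dot s_i=-B_{ii}\,a_i(|I_i|)\,s_i-\tfrac13B_{ij}\,a_j(|I_j|)\,[s_j]_{I_j},
\]
together with the same equation with $i$ and $j$ exchanged.

\smallskip
Call $i\ne j$ neighbours if $B_{ij}\neq0$. Condition \eqref{C} must fail on some connected component $\mathcal I$ of this graph, and $\mathcal I$ has at least two elements. We use only indices in $\mathcal I$. We number them so that $1\in\mathcal I$ and $\gamma_1=\min_{\mathcal I}\gamma_i$.

\begin{lem}\label{amp}
There are marked intervals, a finite sequence of operations and a real number $\Lambda$ with $|\Lambda|>1$ that have the following property. Two of the intervals, $I_{\rm in}$ and $I_{\rm out}$, belong to component $1$ and have lengths $1$ and $2$. Every signal $s$ supported in $I_{\rm in}$ is turned into a signal equal to the constant $\Lambda[s]_{I_{\rm in}}$ on $I_{\rm out}$.
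\end{lem}

\begin{proof}
\textbf{Step I.} There are finitely many vectors $z^l\in\R^{\mathcal I}$ and weights $\theta_l>0$ with
\begin{equation}\label{sep}
\sum_l\theta_l\,\psi_i(z_i^l)(Bz^l)_i<0\qquad\text{for every }i\in\mathcal I .
\end{equation}
Otherwise the convex cone generated by the vectors $(\psi_i(z_i)(Bz)_i)_{i\in\mathcal I}$ misses the open negative orthant. Separation then gives the inequality in \eqref{C} on $\mathcal I$, with $c\ge0$ and $c\ne0$. Suppose $c_i=0<c_j$ for two neighbours. Take $z_j=1$, $z_i=-M\sgn B_{ij}$ and all other entries zero. The sum equals $c_j(B_{jj}-M|B_{ij}|)$, which is negative for large $M$. By connectedness all $c_i$ are therefore positive, a contradiction.

Define $\vr_i^l$ by $a_i(\vr_i^l)=|z_i^l|$. It equals $|\psi_i(z_i^l)|$ times a positive constant depending only on $i$. After a small perturbation of the $z^l$, we may assume that all $\vr_i^l$ are positive and rational.

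\smallskip\noindent\textbf{Step II.} Let $i,j$ be neighbours, and let $I_i$ be a new interval carrying the zero signal. After a sweep with $I_j$, it carries the constant $\kappa[s_j]_{I_j}$, where the mean is taken before the sweep. For a short sweep, $\kappa$ is nonzero and has the sign of $-B_{ij}$. Moreover, a nonzero constant on $I_j$ remains a nonzero constant of the same sign.

We begin with such a sweep from $I_{\rm in}$, and never use $I_{\rm in}$ again. Everything that follows depends only on $[s]_{I_{\rm in}}$, and does so linearly. We may thus assume $[s]_{I_{\rm in}}=1$.

Call a pair $(i,\epsilon)$, with $\epsilon=\pm1$, \emph{reachable} if further short sweeps into new intervals produce a constant of sign $\epsilon$ in component $i$. By connectedness there are two cases.
\begin{itemize}
\item All pairs are reachable. We then add the vectors $-z^l$ to our list, with the same weights.
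\item Exactly one sign $\epsilon_i$ is reachable for each $i$. Then $\epsilon_i\epsilon_jB_{ij}\le0$ for $i\ne j$. We replace $z_i^l$ by $\epsilon_i|z_i^l|$, which does not increase any term in \eqref{sep}.
\end{itemize}
In both cases all pairs $(i,\sgn z_i^l)$ are reachable, and for every reachable pair
\[
\alpha_{i,\epsilon}:=-\epsilon\sum_{l:\ \sgn z_i^l=\epsilon}\theta_l\,\vr_i^l\,(Bz^l)_i>0 .
\]
Let $\alpha$ be the least of these numbers. By sweeps and damping we produce, for each reachable pair, an interval $I_{i,\epsilon}$ of length one carrying the constant $\epsilon\kappa_0$, with a common $\kappa_0>0$. Let $\mathbf e$ be the signal equal to $\epsilon$ on each $I_{i,\epsilon}$.

\smallskip\noindent\textbf{Step III.} For each $l$, choose $V_l$ so that all the numbers $n_i^l=1/(V_l\vr_i^l)$ are integers. Cut $I_{i,\sgn z_i^l}$ into $n_i^l$ equal pieces. For each way of selecting one piece from every component in $\mathcal I$, perform a contact with $V=V_l$ for the time $\tau\theta_l/(V_l\prod_jn_j^l)$. Each point of $I_{i,\sgn z_i^l}$ is then in contact for the total time $\tau\theta_l\vr_i^l$. For the signal $\mathbf e$, the right-hand side of the contact equation is $-(Bz^l)_i$.

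Do this for all $l$, and then damp each $I_{i,\epsilon}$ by the factor $\exp(-\tau(\alpha_{i,\epsilon}-\alpha))$. The whole round acts on signals on $\bigcup I_{i,\epsilon}$ as
\[
\mathrm{Id}+\tau\mathcal A+O(\tau^2)
\]
in operator norm, where $\mathcal A$ is bounded and $\mathcal A\mathbf e=\alpha\mathbf e$. Repeat the round $M$ times with $\tau=\tau_0/M$. As $M\to\infty$, the resulting signal converges uniformly to $\kappa_0e^{\alpha\tau_0}\mathbf e$. Choosing first $\tau_0$ and then $M$, we make its mean on each $I_{i,\epsilon}$ as large in modulus as we wish. A last sweep of fixed duration, from a neighbour of component $1$ into $I_{\rm out}$, ends the proof.
\end{proof}

\subsection{A cascade of amplifiers}

We now realize a rescaled copy of Lemma \ref{amp} for each $k>k_0$, where $k_0$ is large. We call it stage $k$. Put
\[
\Pi_k=k^{2\gamma_1},\qquad\ell_k=2^{-k}\Pi_k^{-1/\gamma_1}=2^{-k}k^{-2}.
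\]
A marked interval $I$ of component $i$ is represented by an interval of labels of length $\ell_k\Pi_k^{1/\gamma_i}|I|\le2^{-k}|I|$. Fix a large $L_0$. We place all these intervals except the input in $(L_02^{-k},2L_02^{-k})$, at distance at least $2^{-k}$ from each other and from the endpoints. The input interval $I^k$ of stage $k$ is the output interval of stage $k+1$. Both have length $2^{-k}$.

To perform a contact of duration $\tau$, we map each participating interval affinely onto $-L_02^{-k}+[0,\ell_kV)$. We extend this map by the identity for $|\xi|\ge10L_02^{-k}$, and affinely on the two remaining intervals. The slopes on these two intervals lie in $[1/2,2]$. The other components do not move. We pass from the identity to these maps by convex interpolation in the time $k^{-2}/\Pi_k$, hold them for the time $\tau/\Pi_k$, and return in the same way. The interpolation is smooth in time and constant near its ends. On a compressed interval, $a_i(\bar\vr_i)=\Pi_k\,a_i(|I_i|/V)$.

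A sweep is performed in the same way with $V=1$, except that the image of $I_j$ is displaced by $\ell_k\zeta(t)$ during the holding time. Here $\zeta$ runs through $k^2$ periods of a fixed smooth periodic profile, starting from a point near which it is constant. We choose the profile to cross $[-1,1]$ at constant speed and to spend two thirds of its time there. Each particle of either interval then spends one third of each period in the other interval, and it samples that interval uniformly.

Stage $k$ lasts for a time comparable to $1/\Pi_k$, and these times are summable. We let it occupy $[t_k,t_{k-1}]$, where $t_k\downarrow0$ and $t_{k_0}<T$. After $t_{k_0}$ the fluids are at rest. During stage $k$,
\begin{equation}\label{size}
\bar\vr_i\ge\tfrac12,\qquad p_i(\bar\vr_i)+\|\mathcal G\|\le C\Pi_k,\qquad\|U_i\|_{W^{1,\infty}_{t,x}}\le Ck^C,
\end{equation}
and $(\bar\vr_i,U_i)=(1,0)$ for $|x_1|\ge10L_02^{-k}$.

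Define $w(t_k)=|\Lambda|^{-k}$. Let $\log w$ be affine on each stage, and let $w'=w$ after $t_{k_0}$. For large $k_0$ we have $w\le1/2$ on $(0,T]$, and
\begin{equation}\label{w}
p_i(\bar\vr_i)\le Cw'/w .
\end{equation}

\begin{lem}\label{ancient}
The propagator of \eqref{lin} satisfies $\|S(t,t')\|\le Cw(t)/w(t')$ for $0<t'\le t\le T$. There is a solution $s$, supported in $|\xi|\le10L_02^{-k_0}$, such that $\|s(t)\|\le Cw(t)$, and $|s_1(t_k)|\ge\frac12w(t_k)$ on $I^k$ for all large $k$.
\end{lem}

\begin{proof}
Let $S_k$ be the propagator over stage $k$. We simplify its generator twice. First, we keep only the holding times, and during them only the terms $a_j(\bar\vr_j)s_j$ coming from the compressed intervals. The discarded part has norm at most $Ck^{-2}$ in $L^1_t$. Second, in each sweep we replace the generator by its average over a period. Over one period, the two propagators have the same first-order term and differ by $O(k^{-4})$. The simplified propagators $S_k^0$ are therefore uniformly bounded, and
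\begin{equation}\label{SS}
\|S_k-S_k^0\|\le Ck^{-2}.
\end{equation}

By construction, $S_k^0$ acts on the marked intervals of stage $k$ as in Lemma \ref{amp}. The increment $S_k^0s-s$ depends only on the values of $s$ on these intervals. It vanishes on all other marked intervals. Indeed, the only other labels that meet a compressed interval during a holding time are negative, or lie within $C\ell_k\ll2^{-k}$ of an interval being swept.

Start at time $t_n$ with a function of norm one, and apply $S^0_n,S^0_{n-1},\dots$. Let $b_k$ be the mean over $I^k$ at time $t_k$. At that time, the other marked intervals of stage $k$ still carry their initial values. Hence the output of stage $k$ is $\Lambda b_k+O(1)$, uniformly on $I^{k-1}$. By induction, the function is $O(|\Lambda|^{n-k})$ on $I^k$ at time $t_k$, and so is the increment in stage $k$. Summing the increments gives
\[
\|S_{k+1}^0\cdots S_n^0\|\le C|\Lambda|^{n-k}.
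\]
Expanding the product and using \eqref{SS}, we get the same bound for $S_{k+1}\cdots S_n$, with the extra factor $\prod_j(1+Cj^{-2})<\infty$. Since $\int\|\mathcal G\|\,\dd t$ is uniformly bounded on each stage and on $[t_{k_0},T]$, the bound for $S(t,t')$ follows.

Now put
\[
s^k=\sum_{j>k}\Lambda^{-j}(S_j^0-\mathrm{Id})\mathbf 1_{I^j}.
\]
Then $\|s^k\|\le C|\Lambda|^{-k}$. On the marked intervals of stage $k$ we have $s^k=\Lambda^{-k}\mathbf 1_{I^k}$, and therefore $S_k^0s^k=s^{k-1}$. By \eqref{SS}, consecutive terms of the sequence $n\mapsto S_{k+1}\cdots S_ns^n$ differ by at most $C|\Lambda|^{-k}n^{-2}$. The limits define a solution $s$ with $\|s(t_k)-s^k\|\le C|\Lambda|^{-k}/k$. It has all the stated properties.
\end{proof}

\subsection{The nonlinear two-scale solution}

\begin{lem}\label{nonlin}
System \eqref{two} has a solution $\vr_i=\bar\vr_i(1+\sigma_i)$ with $|\sigma|\le w(t)$, such that $\sigma\ne0$ on a set of positive measure. The function $\sigma$ is even in $y$, has bounded $y$-derivatives of all orders, and vanishes for $|\xi|>10L_02^{-k_0}$.
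\end{lem}

\begin{proof}
The equation is $\partial_t\sigma=\mathcal G\sigma+\mathcal N(\sigma)$, with
\[
\mathcal N_i=-\sum_jB_{ij}\,p_j(\bar\vr_j)\Big((1+\sigma_j)^{\gamma_j}-\overline{(1+\sigma_j)^{\gamma_j}}-\gamma_j\sigma_j\Big)-\partial_y(\sigma_iv_i).
\]
All terms are evaluated at the point $X_i(t,\xi)$. We work with real, even functions of mean zero in $y$, and the norm
\[
\|\sigma\|_*=\sum_{m\ne0}\ \sup_{0<t\le T}w(t)^{-|m|}\|\hat\sigma(t,\cdot,m)\| ,
\]
where the hat denotes Fourier coefficients in $y$.

Expand the powers in binomial series. The $m$-th coefficient of $\mathcal N$ is a sum of products of at least two coefficients of $\sigma$, whose nonzero frequencies add up to $m$. The moduli of these frequencies add up to at least $m_*=\max\{|m|,2\}$. The derivative $\partial_y$ contributes the factor $|m|$, and the integration that defines $v_i$ contributes a factor at most one. By \eqref{w}, on a ball of small radius $\eta$,
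\[
\|\hat{\mathcal N}(\sigma)(t,\cdot,m)-\hat{\mathcal N}(\tilde\sigma)(t,\cdot,m)\|\le\kappa_m|m|\,w^{m_*-1}w',\qquad\sum_m\kappa_m\le C\eta\|\sigma-\tilde\sigma\|_* .
\]
Integration in time recovers the lost derivative:
\[
\int_0^t\frac{w(t)}{w(t')}\,|m|\,w(t')^{m_*-1}w'(t')\,\dd t'=\frac{|m|}{m_*-1}\,w(t)^{m_*}\le2w(t)^{|m|}.
\]
By Lemma \ref{ancient}, for small $\varepsilon>0$ the map
\[
\sigma\mapsto\varepsilon s\cos y+\int_0^tS(t,t')\mathcal N(\sigma)(t')\,\dd t'
\]
is a contraction on a ball of radius $C\varepsilon$. It preserves the stated support. Its fixed point satisfies $\|\sigma-\varepsilon s\cos y\|_*\le C\varepsilon^2$. Thus $\hat\sigma_1(t,\cdot,1)\neq0$ on $I^k$ for large $k$ and $t$ near $t_k$. The $y$-derivatives are bounded because $w\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{osc}}

\textbf{Step I.} We localize the solution. After a translation, $[-3h,3h]^3\subset\Omega$ for some $h>0$, and we may assume $10L_02^{-k_0}<h$. Let $\chi\in C_c^\infty((-2h,2h);[0,1])$ be equal to one on $[0,h]$. Replace $X_i$ by $\xi+\chi(x_2)\chi(x_3)(X_i-\xi)$. We keep the notation $\bar\vr_i$, $U_i$ for the density and velocity of this flow, and regard $U_i$ as a vector parallel to the $x_1$-axis. Multiply $\sigma$ and $v$ by $\mathbf 1_{(0,h)^2}(x_2,x_3)$.

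Now \eqref{two} holds for each $(x_2,x_3)$, and \eqref{size} remains true. The bounds in \eqref{size} are polynomial in $k$, while stage $k$ moves a set of measure $O(2^{-k})$. So $\vr_i$, $\partial_yv_i$, $U_i$ and the first derivatives of $U_i$ belong to $L^p$ for all finite $p$. Define
\begin{equation}\label{g}
g_i=\bar\vr_i(\partial_t+U_i\cdot\nabla)U_i+\nabla\overline{p_i(\vr_i)}-\ddiv\mathbb S_i(U)-\overline{J_i(\vec\vr,U)}\ \in L^p(0,T;W^{-1,p}).
\end{equation}

\smallskip\noindent\textbf{Step II.} We regularize. Let $U^k=U\mathbf 1_{\{t>t_k\}}$, which is Lipschitz. Let $v^k$ be a mollification of $v\mathbf 1_{\{t>t_k\}}$ in $(t,x_1,x_2)$, shifted in time so that it vanishes for $t\le t_k$. Let $\vr^k$ solve the first equation of \eqref{two} with the velocities $U^k$, $v^k$ and the initial value $1+\sigma(t_k)$. Its average in $y$ is $\bar\vr$ for $t>t_k$, and $1$ before that time.

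Fix $k$, and let the mollification parameter tend to zero along a suitable sequence. Then $v_i^k\to v_i$ boundedly in $L^1(t_k,T;C_y^2)$ along almost every trajectory of $U_i$. On such a trajectory, $\vr_i^k/\bar\vr_i$ solves a continuity equation in $y$ alone. By the formula along characteristics, $\vr^k\to\vr$ boundedly and almost everywhere for $t>t_k$. We can therefore choose the parameters so that, as $k\to\infty$,
\[
\vr^k\to\vr,\qquad\partial_yv^k\to\partial_yv\qquad\text{in }L^p\text{ for all finite }p.
\]
By \eqref{two}, it follows that
\[
G_i^k:=p_i(\vr_i^k)-\overline{p_i(\vr_i^k)}-\sum_j\nu_{ij}\partial_yv_j^k\to0\quad\text{in }L^p .
\]
If $g^k$ is given by \eqref{g} with $(\vr^k,U^k)$, then also $g^k\to g$ in $L^p(0,T;W^{-1,p})$.

\smallskip\noindent\textbf{Step III.} We insert the fast variable. Put $y_n=2\pi nx_3/h$ and
\[
\vr_i^{k,n}=\vr_i^k(t,x,y_n),\qquad u_i^{k,n}=U_i^k+\frac h{2\pi n}\big(0,0,v_i^k(t,x,y_n)\big).
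\]
The function $v^k$ is odd and periodic in $y$, so the last term vanishes at $x_3=0$ and $x_3=h$. Hence $u^{k,n}$ is Lipschitz and compactly supported in $\Omega$. In the slab $0<x_3<h$ the profiles do not depend on $x_3$, and outside it they do not depend on $y$. The continuity equations therefore hold exactly. Define $g^{k,n}$ by the momentum equations. As the velocities are Lipschitz and the densities bounded, (W2) holds and (W3) is an equality.

For fixed $k$, the velocity gradient is $\nabla U_i^k+\mathrm{diag}(0,0,\partial_yv_i^k)+O(1/n)$. The acceleration is $(\partial_t+U_i^k\cdot\nabla)U_i^k+O(1/n)$. Thus, up to an error $O(1/n)$ in $L^p(0,T;W^{-1,p})$,
\[
g_i^{k,n}-g_i^k=A_0(y_n)+\ddiv\mathrm{diag}\big(A_1(y_n),A_1(y_n),G_i^k(y_n)\big).
\]
Here $A_0$ is the oscillating part of the inertia and friction, and $A_1=p_i-\overline{p_i}-\sum_j\lambda_{ij}\partial_yv_j^k$. Both are bounded, have mean zero in $y$, and are of the form $\mathbf 1_{(0,h)}(x_3)A(t,x_1,x_2,y)$.

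Such a function, evaluated at $y_n$, tends to zero in $L^p(0,T;W^{-1,p})$ together with its derivatives in $x_1$ and $x_2$. For smooth $A$ this follows from weak convergence at each time and the compact embedding $L^p\subset W^{-1,p}$. The general case follows by density, because the $L^p$ norm after the substitution $y=y_n$ is a fixed multiple of $\|A\|_{L^p}$. Hence
\[
\limsup_{n\to\infty}\|g^{k,n}-g^k\|_{L^p(0,T;W^{-1,p})}\le C\|G^k\|_{L^p}.
\]

Choose $n=n(k)$ growing fast enough. Then the forces converge to $g$ for every finite $p$, and the initial densities differ from $1$ by at most $w(t_k)\to0$. The densities, velocities and pressures converge weakly to $\bar\vr_i$, $U_i$ and $\overline{p_i(\vr_i)}$. By strict convexity and Lemma \ref{nonlin}, the function
\[
\sum_i\Big(\overline{p_i(\vr_i)}-p_i(\bar\vr_i)\Big)\ge0
\]
is not zero. This excludes strong convergence of the densities. The function has compact support in $\Omega$, so its gradient is not zero either. Summing \eqref{g} over $i$ and using $\sum_iJ_i=0$, we see that $(\bar\vr,U)$ violates the sum of the momentum equations. Theorems \ref{osc} and \ref{main} are proved.\qed

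\subsection{Proof of Corollary \ref{cor}}

(a) If $B$ were block diagonal with respect to the groups of equal exponents, so would be $\nu$. Hence $B_{ij}\ne0$ for some pair with $\gamma_i<\gamma_j$. Take $z_i=\tau$, $z_j=-M\tau\sgn B_{ij}$ with $M|B_{ij}|>B_{ii}$, and all other entries zero. The sum in \eqref{C} is $-c\tau^{1+1/\gamma_i}+O(\tau^{1+1/\gamma_j})$ with $c>0$. It is negative for large $\tau$.

(b) Put $q=1+1/\gamma$, $c_i=e_i^{2-q}$ and $z_i=e_iy_i$. Young's inequality and the symmetry of $B$ give
\[
\sum_{i,j}e_ie_jB_{ij}\psi(y_i)y_j\ge\sum_ie_i|y_i|^q\Big(B_{ii}e_i-\sum_{j\neq i}|B_{ij}|e_j\Big)\ge0 .
\]
For $N=2$ one can take $e_i=B_{ii}^{-1/2}$. If $\nu$ is diagonal, \eqref{C} holds for all exponents.

(c) Here $B_{ij}=\delta_{ij}+\kappa$. If \eqref{C} holds, averaging over permutations shows that it holds with $c_i=1$. The sum is then $\sum_i|z_i|^q+\kappa(\sum_iz_i)(\sum_i\psi(z_i))$. For $z=(1,1,-b)$ with $2<b<2^\gamma$, it is negative when $\kappa$ is large.\qed

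\section{The chemically reacting case}\label{s5}

We prove Theorem \ref{react}. All exponents are now equal to $\gamma$.

\subsection{Compactness}

We estimate the right-hand side of \eqref{key}. Put $\vartheta(\xi)=|\xi^{1/q}-1|^q$. By \eqref{phi}, $(\Gamma-\phi')'=(\xi-1)\phi''$. Comparing the behaviour at $0$, $1$ and $\infty$, we find
\begin{equation}\label{theta}
\vartheta\le C\phi,\qquad|\phi'|^{q'}\le C\vartheta,\qquad c\,\vartheta\le\Gamma-\phi'\le C\vartheta .
\end{equation}
Let $\Theta=\sum_k|Z_k^{1/q}-R_k^{1/q}|^q$. Then $\av\Theta\le C\sum_kF_k$. Since $\Gamma(\xi)\le2\xi-1$, \eqref{center} gives $R_k\le2\vr_k$. So $\av{\Theta^\gamma}\le C\sum_k\av{Z_k^\gamma}$, which is integrable.

Let $r$ be one of the rates. It is Lipschitz and $q'\ge2$, so \eqref{rates} gives $\vr_k|\partial_kr|^{q'}\le Cr$. This means that $r^{1/q}$ is a Lipschitz function of $(\vr_1^{1/q},\dots,\vr_N^{1/q})$. Therefore
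\[
|r(\vec Z)-r(\vec R)|\le C\big(r(\vec R)^{1/q'}\Theta^{1/q}+\Theta\big).
\]
Where $\vr_i>0$, put $\xi=Z_i/R_i$. Young's inequality and \eqref{theta} give, for any $\eta>0$,
\[
|\phi'(\xi)|\,|r(\vec Z)-r(\vec R)|\le\eta\,r(\vec R)\vartheta(\xi)+C_\eta(1+\log_+\xi)\Theta .
\]
Since $\av{\Gamma(\xi)}=0$, we also have $-C\av{\vartheta(\xi)}\le\av{\phi'(\xi)}\le-c\av{\vartheta(\xi)}$.

For a gain term $r=r_{ij}$, the nonpositive quantity $r(\vec R)\av{\phi'(\xi)}$ absorbs the term with $\eta$. For a loss term $r=r_{ji}$, we have $r(\vec R)\vartheta(\xi)\le LR_i\vartheta(\xi)\le L\Theta$. Altogether,
\[
\av{\phi'(\xi)\omega_i}\le C\av{(1+\log_+\xi)\Theta}.
\]
For $M\ge1$ we have $\log_+\xi\le M+\gamma'(e^{-M}\xi)^{1/\gamma'}$. By H\"older's inequality and $\av\xi\le2$, \eqref{key} becomes
\[
\mathcal F(t)\le CM\int_0^t\mathcal F+Ce^{-M/\gamma'},
\]
with $C$ independent of $M$. Gronwall's lemma and $M\to\infty$ give $\mathcal F=0$ for $t<1/(C\gamma')$. Finitely many repetitions cover $(0,T)$. By the end of Section \ref{s3}, every admissible sequence has a subsequence converging to a finite energy weak solution. In particular, the system is stable.

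\subsection{Existence for an approximate system}

Fix $\delta\in(0,1)$. Choose smooth positive initial densities, and initial velocities in $C_c^\infty(\Omega)$ with $|\ddiv u_{0,i}|\le1/\delta$. We can do this so that the data converge to the given ones as $\delta\to0$. Put
\[
K=1+\delta^{-1}+e^{NLT+T/\delta+1}\max_i\|\vr_{0,i}\|_\infty,\qquad
\mathcal K=\{v\in H_0^1(\Omega)^{3N}:-\delta^{-1}\le\ddiv v_i\le K\text{ for all }i\}.
\]
The set $\mathcal K\cap C_c^\infty$ is dense in $\mathcal K$. To see this, multiply $v$ by a factor slightly below one, and write it as $\mathcal B\ddiv v$ plus a solenoidal field. Approximate $\ddiv v$ by $C_c^\infty$ functions of mean zero obeying the constraint, and the second part by solenoidal $C_c^\infty$ fields.

\smallskip\noindent\textbf{Step I. The Galerkin system.} Take a sequence in $\mathcal K\cap C_c^\infty$ that starts with $u_0$ and is dense in $\mathcal K$. Let $V_n$ be the span of its first $n$ elements, and let $\mathcal P_n$ be the $L^2$ projection onto the convex set $\mathcal K\cap V_n$. We look for $u^n\in C([0,T];V_n)$. The continuity equations are solved exactly. The momentum equations are tested with $V_n$, after adding to their left-hand sides
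\[
\delta|u_i^n|^2u_i^n+\mathcal R_i^n,\qquad\mathcal R^n=\kappa_n(u^n-\mathcal P_nu^n).
\]
The projection property gives
\begin{equation}\label{mono}
(\mathcal R^n,u^n-\varphi)\ge\kappa_n\|u^n-\mathcal P_nu^n\|_{L^2}^2\qquad\text{for }\varphi\in\mathcal K\cap V_n .
\end{equation}

For given $u^n$, the continuity equations form a transport system with a Lipschitz source. It has a unique positive Lipschitz solution, which depends continuously on $u^n$ in the supremum norm. Schauder's theorem, applied to the time-integrated momentum equations, gives a local solution. Testing with $u^n$ gives equality in (W3), with the additional dissipation $\delta\sum_i\|u_i^n\|_{L^4}^4+(\mathcal R^n,u^n)$. Hence the solution is global. The energy and the total dissipation are bounded by a constant $C_0$ independent of $n$, $\kappa_n$ and $\delta$.

By \eqref{mono} with $\varphi=0$ and the equivalence of norms on $V_n$, we can choose $\kappa_n$ so large that $\|u^n-\mathcal P_nu^n\|_{L^1(0,T;C^1)}\to0$. We have $-NL\vr_i\le\omega_i\le NL\max_j\vr_j$. Integration along characteristics therefore gives, for large $n$,
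\begin{equation}\label{bounds}
0<c_\delta\le\vr_i^n\le K-1 .
\end{equation}

Let $(\vec\vr,u)$ be a weak limit as $n\to\infty$. Then $u(t)\in\mathcal K$ for a.e.\ $t$. If $\varphi\in\bigcup V_n$, small multiples of $\pm\varphi$ lie in $\mathcal K$, so \eqref{mono} bounds $(\mathcal R^n,\varphi)$ in $L^1(0,T)$. The momenta tested with $\varphi$ are thus bounded in $BV(0,T)$. The momenta are also bounded in $L^\infty(0,T;L^2)$, so they converge in $L^2(0,T;H^{-1})$. As in \eqref{kin}, this and \eqref{bounds} give $u^n\to u$ in $L^2(Q)$.

\smallskip\noindent\textbf{Step II. Limit passage with $n\to\infty$.} We use the Young measure notation of Section \ref{s2}. We claim that
\begin{equation}\label{work}
\liminf_{n\to\infty}\sum_i\int_0^t\int_\Omega p_i(\vr_i^n)\ddiv u_i^n\ge\sum_i\int_0^t\int_\Omega\av{p_i}\ddiv u_i .
\end{equation}
Let $v$ be piecewise affine in time, with values in some $\mathcal K\cap V_m$ and $v(0)=u_0$. Test with $u^n-v$. Use \eqref{mono} and the monotonicity of the viscous and cubic terms, and discard $\frac12\int\vr_i^n|u_i^n-v_i|^2$ at time $t$. In the limit we get
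\[
\liminf_n\sum_i\int_0^t\!\!\int_\Omega p_i(\vr^n_i)\ddiv(u_i^n-v_i)\ge\int_0^t\Big(\mathfrak a(v,u-v)-(g,u-v)+\sum_i\int_\Omega(\vr_i\partial_tv_i+h_i)\cdot(u_i-v_i)\Big),
\]
where
\[
h_i=\vr_i(u_i\cdot\nabla)v_i+\tfrac12\av{\omega_i}(u_i+v_i)+\delta|v_i|^2v_i-J_i^\infty
\]
and $J_i^\infty\in L^2(Q)$ is the weak limit of $J_i^n$. The convective term passes to the limit because $u^n$ is bounded in $L^4(Q)$.

By density, the inequality holds for all $v\in H^1(0,T;H_0^1)$ with values in $\mathcal K$ and $v(0)=u_0$. Take the solution of $\partial_tv=M(u-v)$, $v(0)=u_0$. It has values in $\mathcal K$ by convexity, and the term with $\partial_tv$ is nonnegative. As $M\to\infty$, $v\to u$ in $L^2(0,T;H_0^1)\cap L^4(Q)$, while $h_i$ stays bounded in $L^{4/3}(Q)$. This proves \eqref{work}.

Now subtract the integrated equation for $P_i(\vr_i)$, given by the chain rule, from the limit of those for $P_i(\vr_i^n)$. By \eqref{work},
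\[
\sum_i\int_\Omega\big(\av{P_i}-P_i(\vr_i)\big)(t)\le\sum_i\int_0^t\int_\Omega\Big(\big(p_i(\vr_i)-\av{p_i}\big)\ddiv u_i+\av{(P_i'(Z_i)-P_i'(\vr_i))\omega_i}\Big).
\]
On the range \eqref{bounds}, the functions $P_i$ are smooth and uniformly convex. Moreover $\ddiv u_i$ is bounded and $\omega_i$ is Lipschitz. So the integrand on the right is at most $C_\delta\sum_k\var Z_k$, and the one on the left is at least $c_\delta\var Z_i$. Gronwall's lemma gives strong convergence of the densities. The limit satisfies the continuity equations, (W2) and (W3).

Let $\mathcal R$ be the residual that replaces $\mathcal R^n$ in the weak form of the limit momentum equations. By \eqref{mono} and density,
\begin{equation}\label{res}
(\mathcal R,\varphi)\le C_0\qquad\text{for all }\varphi\in H^1(0,T;H_0^1)\text{ with values in }\mathcal K\text{ and }\varphi(T)=0 .
\end{equation}

\subsection{Limit passage with $\delta\to0$}

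Rescaling $\pm\varphi$ in \eqref{res} gives $|(\mathcal R,\varphi)|\le C_0\delta\|\ddiv\varphi\|_\infty$. The cubic term is $O(\delta^{1/4})$ in $L^1(Q)$. Thus \eqref{err} holds.

It remains to check the pressure bound. Consider the test function in the proof of Lemma \ref{apriori}. Its divergence is bounded below independently of $\delta$, and it is at most $K$ by \eqref{bounds}. For small $\delta$ it therefore takes values in $\mathcal K$. The residual then adds at most $C_0$ to the upper bound for $\int_Qp_ib(\vr_i)$, and the contribution of the cubic term is bounded. So Lemma \ref{apriori} holds uniformly in $\delta$.

The approximate solutions thus form an admissible sequence. A subsequence converges to a finite energy weak solution with the prescribed data, and Theorem \ref{react} is proved.\qed

\begin{thebibliography}{99}
\small
\bibitem{BB} D.~Bresch and C.~Burtea. Global existence of weak solutions for the anisotropic compressible Stokes system. \emph{Ann. Inst. H. Poincar\'e C}, 37:1271--1297, 2020.
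\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.
\bibitem{DDGG} W.~Dreyer, P.-E. Druet, P.~Gajewski, and C.~Guhlke. Analysis of improved Nernst--Planck--Poisson models of compressible isothermal electrolytes. \emph{Z. Angew. Math. Phys.}, 71, 2020.
\bibitem{Dr} P.-E. Druet. A theory of generalised solutions for ideal gas mixtures with Maxwell--Stefan diffusion. arXiv:2004.09781.
\bibitem{DR} J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.
\bibitem{FLM} E.~Feireisl, X.~Liao, and J.~M\'alek. Global weak solutions to a class of non-Newtonian compressible fluids. \emph{Math. Methods Appl. Sci.}, 38:3482--3494, 2015.
\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 3:358--392, 2001.
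\bibitem{FGM} J.~Frehse, S.~Goj, and J.~M\'alek. On a Stokes-like system for mixtures of fluids. \emph{SIAM J. Math. Anal.}, 36:1259--1281, 2005.
\bibitem{FW} J.~Frehse and W.~Weigant. On quasi-stationary models of mixtures of compressible fluids. \emph{Appl. Math.}, 53:319--345, 2008.
\bibitem{Hi} M.~Hillairet. Propagation of density-oscillations in solutions to the barotropic compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.}, 9:343--376, 2007.
\bibitem{HPZ} G.~Hong, H.~Peng, and C.~Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
\bibitem{La} R.~Landes. On the existence of weak solutions for quasilinear parabolic initial-boundary value problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 89:217--237, 1981.
\bibitem{Li} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}. Oxford University Press, 1998.
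\bibitem{MP1} A.~E. Mamontov and D.~A. Prokudin. Viscous compressible homogeneous multi-fluids with multiple velocities: barotropic existence theory. \emph{Sib. \`Elektron. Mat. Izv.}, 14:388--397, 2017.
\bibitem{MP2} A.~E. Mamontov and D.~A. Prokudin. Solubility of unsteady equations of multi-component viscous compressible fluids. \emph{Izv. Math.}, 82:140--185, 2018.
\bibitem{MP3} A.~E. Mamontov and D.~A. Prokudin. Global unique solvability of the initial-boundary value problem for one-dimensional barotropic equations of viscous compressible bifluids. arXiv:2003.09161.
\bibitem{MNS} P.~B. Mucha, \v{S}.~Ne\v{c}asov\'a, and M.~Szlenk. A multifluid model with chemically reacting components -- construction of weak solutions. arXiv:2307.11911.
\bibitem{NP} A.~Novotn\'y and M.~Pokorn\'y. Weak solutions for some compressible multicomponent fluid models. \emph{Arch. Ration. Mech. Anal.}, 235:355--403, 2020.
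\bibitem{NS} A.~Novotn\'y and I.~Stra\v{s}kraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.
\bibitem{PS} P.~Plotnikov and J.~Soko\l owski. \emph{Compressible Navier--Stokes Equations: Theory and Shape Optimization}. Birkh\"auser, 2012.
\bibitem{RT} K.~R. Rajagopal and L.~Tao. \emph{Mechanics of Mixtures}. World Scientific, 1995.
\bibitem{Se} D.~Serre. Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible. \emph{Phys. D}, 48:113--128, 1991.
\bibitem{Sh} J.~S. Shamma. Robust stability with time-varying structured uncertainty. \emph{IEEE Trans. Automat. Control}, 39:714--724, 1994.
\bibitem{Si} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.
\bibitem{VWY} A.~Vasseur, H.~Wen, and C.~Yu. Global weak solution to the viscous two-fluid model with finite energy. \emph{J. Math. Pures Appl.}, 125:247--282, 2019.
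\end{thebibliography}

\end{document}
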